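\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\vphi}{\varphi}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ik}{\mathrm{Ik}}
\newcommand{\FJ}{\mathrm{FJ}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\seg}[1]{\langle #1\rangle}
\newcommand{\bs}{\backslash}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Second term identities at double poles]{Second term identities at the double poles of the regularized theta integral for unitary groups}
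\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second term identity of Xiong and of Gan-Qiu-Takeda describes the regularized theta integral for $(U(n,n),U(V))$ at one point. We extend it to a family of identities, indexed by triples of spaces in a Witt tower. The known identity is the case where the largest space has Witt index $n$. For split $V$, the family accounts for all double poles of the underlying Eisenstein series in the right half-plane, and we show that the three series involved satisfy no third term identity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $E/F$ be a quadratic extension of number fields and let $G=U(n,n)$. Fix an anisotropic hermitian space $V_0$ of dimension $d\geq 0$, and let $V_r$ be the sum of $V_0$ and $r$ hyperbolic planes. If $1\leq r\leq n-d$, the dual pair $(G,U(V_r))$ lies outside Weil's convergent range \cite{W}, and one works with the regularized theta integral $\CE^{(n,r)}(s;\vphi)$ of Kudla-Rallis \cite{KR} and Ichino \cite{Ich}. It is an Eisenstein series $E^{(n,r)}(s;f)$ attached to the stabilizer of an isotropic $r$-plane, for a section $f$ built from the Schwartz function $\vphi$. The series $E^{(n,r)}$ is defined for all $0\leq r\leq n$, and $E^{(n,n)}$ is the Siegel Eisenstein series. We put $E^{(n,r)}=0$ for $r<0$.

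The regularized Siegel-Weil formula concerns the point $s=\rho_r=(r+d)/2$. If $\dim V_r\leq n$, the pole there is at most simple, and its residue is given by a value of the Siegel Eisenstein series \cite{Ich,Yam}. If $\dim V_r>n$, the pole can be double, and the second term identity says that
\begin{equation}\label{old}
B^{(n,r)}_{-1}(\vphi)-c\,B_0^{(n,r')}(\Ik(\vphi))\equiv A_0(\vphi) \mod \mathrm{Im}(A_{-1}).
\end{equation}
Here $r'=n-d-r$, $\Ik$ is Ikeda's map, and $B_k^{(n,r)}$ and $A_k$ are the Laurent coefficients of $\CE^{(n,r)}$ at $\rho_r$ and of $E^{(n,n)}$ at $(r-r')/2$. Xiong \cite{X} proved \eqref{old} for CM extensions, $d=0$, and $\vphi$ in the module generated by the spherical function, by the method of Gan-Takeda \cite{GT}. Gan-Qiu-Takeda \cite{GQT} proved it for all $V_r$ and all $\vphi$, the middle term being absent if $r'=0$. See Lu \cite{Lu} for hermitian spaces over division algebras.

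However, $\rho_r$ is in general one of several double poles. If $d=0$ and $r<n<2r$, then $E^{(n,r)}$ has $\min(n-r,2r-n)$ of them in the right half-plane. We prove a second term identity at each. To do so we replace the complementary pair $(r',r)$ by a {\sl complementary triple}, that is, integers with
$$r_1<r_2<r_3\leq n,\qquad r_1+r_2+r_3=2n-d,\qquad r_1+d<n.$$
The last condition is automatic when $V_{r_2}$ is outside Weil's range. We call the triple {\sl strict} if $r_2+d<n$, which always holds when $d=0$. Put
$$s_1=\frac{r_3-r_2}{2},\qquad s_2=\frac{r_3-r_1}{2},\qquad s_3=\frac{r_2-r_1}{2},$$
and let $E_k^{(n,r_i)}(f)$ be the coefficient of $(s-s_i)^k$ in $E^{(n,r_i)}(s;f)$. The results are as follows.

\medskip
{\bf First and second term identities} (see Theorem \ref{main}):
Fix a complementary triple. For every holomorphic section $f_2$ there are sections $f_1,f_3$ such that
$$E^{(n,r_2)}_{-2}(f_2)=E^{(n,r_1)}_{-1}(f_1)=E^{(n,r_3)}_{-1}(f_3),$$
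$$E^{(n,r_2)}_{-1}(f_2)=E^{(n,r_1)}_{0}(f_1)+E^{(n,r_3)}_{0}(f_3).$$
The section $f_3$ is holomorphic, and $f_3(s_3)$ is the image of $f_2(s_2)$ under an explicit intertwining map. If the triple is strict, the same is true of $f_1$.

\medskip
{\bf Siegel-Weil formula} (see Theorem \ref{SW}):
For a strict triple and every $\vphi\in S(V_{r_2}^n(\BA))$,
$$B^{(n,r_2)}_{-1}(\vphi)-c\,B_0^{(n,r_1)}(\Ik(\vphi))\equiv A_0(\vphi)$$
modulo residues of $E^{(n,r_1)}$ and $E^{(n,r_3)}$, with a constant $c>0$. The Laurent coefficients are now taken at $s_2$, $s_1$ and $s_3$, and $A_0(\vphi)$ is formed from $E^{(n,r_3)}$ and a generalized Siegel-Weil section.

\medskip
{\bf Completeness} (see Theorems \ref{poles} and \ref{nomore}):
In the half-plane $\Re(s)>\max(0,\frac{d-r}{2})$, the poles of $E^{(n,r)}$ have order at most two, and every double pole is the point $s_2$ of a complementary triple with $r_2=r$. If $d=0$, all these points are double poles. For a strict triple, every linear relation among the Laurent coefficients of the three series is a second term identity plus a relation between residues.

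\medskip
Formula \eqref{old} belongs to the triple $(r',r,n)$. To our knowledge the second term identities with $r_3<n$ are new. For example, if $d=0$ then $E^{(6,4)}$ has double poles at $s=2$ and $s=1$. The first is covered by \eqref{old}. At the second, the residue is expressed through $E^{(6,3)}$ and $E^{(6,5)}$ at $s=1/2$. For split $V_r$ we also prove the identities with $U(n,n)$ replaced by an arbitrary unitary group (Theorem \ref{anyW}).

Two limitations should be noted. When $d>r$ we do not treat the strip $0<\Re(s)\leq (d-r)/2$. Also, once standard sections are substituted in the exact identity, our modulus consists of all residues; for $r_3=n$, the modulus in \cite{GQT} can be smaller.

The proof does not use the induction of \cite{GT,X,GQT}. For $d=0$ we realize the three series as the restrictions of one holomorphic function to three lines through a point, and we compare derivatives along these lines. We then deduce the general case from the split case on $U(n+d,n+d)$ by taking a Fourier-Jacobi coefficient.

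Several ingredients come from earlier work. First term identities between different maximal parabolic subgroups were studied by Jiang \cite{J}, and recently for general linear groups by Ginzburg-Soudry \cite{GS}. Halawi-Segal \cite{HS} obtain such identities on exceptional groups by restricting a normalized spherical Eisenstein series to lines. The use of Fourier-Jacobi coefficients in the Siegel-Weil formula is due to Ikeda \cite{Ik1,Ik2}, and the comparison of exponents in constant terms is as in \cite{GT,X}.

Section \ref{S2} fixes notation, and Section \ref{S3} deals with constant terms and poles. Section \ref{S4} treats the split case and Section \ref{S5} the general case. Section \ref{S6} translates the result into a statement on Schwartz functions. The appendix treats other unitary groups.

\section{Notation and preliminaries}\label{S2}

\subsection{Spaces and groups}
Let $\BA$ be the adele ring of $F$ and $\|\cdot\|$ the absolute value of $\BA_E^\times$. We write $GL_r$ for $R_{E/F}GL_r$, and $[\mathcal G]=\mathcal G(F)\bs\mathcal G(\BA)$.

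Let $W=W_n=Y_n\oplus Y_n^*$ be the split skew-hermitian space of dimension $2n$, with $G=G_n=U(W)$ acting on the left. Fix a basis $y_1,\dots,y_n$ of $Y_n$. Put $\by_r=(y_1,\dots,y_r)\in W^r$, and let $Y_r$ be the span of these vectors. Its stabilizer $P_r$ has Levi factor $GL_r\times G_{n-r}$. Let $K$ be the standard maximal compact subgroup of $G(\BA)$.

Put $H_r=U(V_r)$. Let $K_{H_r}$ be a maximal compact subgroup of $H_r(\BA)$ in good position and standard at infinity. In Levi subgroups we use its intersections with them. At infinity, all representations are Harish-Chandra modules.

\subsection{Weil representation}
Fix a non-trivial character of $\BA/F$ and a unitary Hecke character $\chi$ of $E$ with $\chi|_{\BA^\times}=\eta^d$, where $\eta$ is the quadratic character of $E/F$. Take $\chi=1$ if $d=0$. These define the Weil representation $\omega$ of $G(\BA)\times H_r(\BA)$ on the Schwartz space $\CS(V_r^n(\BA))$, with $H_r$ acting linearly. Let $S\subset\CS$ be the subspace of Fock polynomials. A partial Fourier transform gives the mixed model, in which $\vphi=\vphi(x,v)$ is a function of $x\in W^r(\BA)$ and $v\in V_0^n(\BA)$, and $G$ acts linearly on $x$. We use the mixed model unless otherwise stated.

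For $\phi\in\CS(V_0^n(\BA))$ and $0\leq r\leq n$, put
$$\Theta_r(\phi)=\int_{[H_0]}\sum_{v\in V_0^{n-r}(F)}\phi(0,h^{-1}v)\,dh,\qquad \mathrm{vol}([H_0])=1.$$
Let $\pi_n$ be the space of automorphic forms $g\mapsto\Theta_0(\omega(g)\phi)$ with $\phi\in S(V_0^n(\BA))$. For $d=0$ it is the trivial representation $1_n$. Since $V_0$ is anisotropic, the constant term of such a form along the Borel subgroup is $\omega(g)\phi(0)$. This constant term determines the form, because $\phi\mapsto\omega(\cdot)\phi(0)$ realizes the $H_0$-coinvariants (see \cite[\S5]{GQT}).

\subsection{Eisenstein series}
For $0\leq r\leq n$, let
$$I^{n,r}(s)=\Ind_{P_r(\BA)}^{G(\BA)}\bigl(\chi(\det)\|\det\|^s\otimes\pi_{n-r}\bigr)$$
be the normalized induced representation, and put $I^{n,r}(s)=0$ for $r<0$. A {\sl section} is a finite combination of standard sections whose coefficients are meromorphic near the point under discussion. It is {\sl holomorphic} if the coefficients can be taken holomorphic there. Its Eisenstein series is $E^{(n,r)}(s;f)$.

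If $q-p$ is a non-negative integer, $\seg{p,q}$ denotes both the character $\|\det\|^{(p+q)/2}$ of $GL_{q-p}$ and its exponent, the string
$$(p+\tfrac12,\ p+\tfrac32,\ \dots,\ q-\tfrac12).$$
Put $\seg{p,q}_x=\seg{p+x,q+x}$, and write $\times$ and $\rtimes$ for normalized induction. Taking constant terms embeds $I^{n,r}(s)$ in the $\chi$-twisted principal series with exponent
\begin{equation}\label{expo}
\bigl(\seg{p,q},\seg{-j,\delta}\bigr),\qquad p=s-\frac r2,\quad q=s+\frac r2,\quad \delta=\frac d2,\quad j=n-r-\delta .
\end{equation}

\subsection{Regularized theta integral}\label{S2.4}
The Godement-Jacquet integral
$$\mathcal Z(\sigma,\Phi)=\int_{GL_r(\BA_E)}\Phi(a)\|\det a\|^\sigma da$$
converges for $\Re(\sigma)>r$ and satisfies $\mathcal Z(\sigma,\Phi)=\mathcal Z(r-\sigma,\hat\Phi)$ \cite{GJ}. We use the Tamagawa measure, for which the simple poles at $r$ and $0$ have residues
\begin{equation}\label{GJres}
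\Res_{\sigma=r}\mathcal Z(\sigma,\Phi)=\int\Phi(x)\,dx,\qquad \Res_{\sigma=0}\mathcal Z(\sigma,\Phi)=-\Phi(0).
\end{equation}

Suppose $1\leq r\leq n-d$. Let $E_H(h,s)$ be the spherical Eisenstein series on $H_r$ induced from the character $\|\det\|^s$ of $GL_r\times H_0$. There is an operator $T$ such that $\theta(g,h;\omega(T)\vphi)$ decreases rapidly on $[H_r]$. Its adjoint acts on $E_H(h,s)$ by an even function $Q(s)\not\equiv0$. The regularized theta integral $\CE^{(n,r)}(g,s;\vphi)$ is a fixed positive multiple of
$$Q(s)^{-1}\int_{[H_r]}\theta(g,h;\omega(T)\vphi)E_H(h,s)\,dh.$$
By \cite[\S3]{GQT} and \cite[\S3.2]{X}, it unfolds to
\begin{equation}\label{unfold}
\CE^{(n,r)}(s;\vphi)=E^{(n,r)}\bigl(s;f^{(n,r)}(\vphi^\natural)\bigr),
\end{equation}
where $\vphi^\natural$ is the average of $\vphi$ over $K_{H_r}$ and
$$f^{(n,r)}(g,s;\vphi)=\int_{GL_r(\BA_E)}\Theta_r\bigl(\omega(g)\vphi(\by_ra,\cdot)\bigr)\|\det a\|^{s+n-\rho_r}da .$$
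This integral converges for $\Re(s)+n-\rho_r>r$. For $d=0$, one can take for $T$ a Hecke operator at a good finite place $v$, with
\begin{equation}\label{Q}
Q(s)=\prod_{e\in\seg{p,q}}\bigl(q_v^{e}+q_v^{-e}-q_v^{j+1/2}-q_v^{-j-1/2}\bigr)
\end{equation}
in the notation of \eqref{expo}. See \cite[\S2]{Ich} and \cite[Lemma 3.3]{X}; the construction is local at $v$ and does not need $E/F$ to be CM.

\subsection{Complementary triples}\label{S2.5}
For a complementary triple, put
$$\alpha=n-\delta-r_1,\qquad\beta=n-\delta-r_2,\qquad\gamma=n-\delta-r_3 .$$
Then $\alpha>\beta>\gamma\geq-\delta$, $\alpha>\delta$, and $(r_1,r_2,r_3)=(\beta+\gamma,\alpha+\gamma,\alpha+\beta)$. The triple is strict if and only if $\beta>\delta$, and then $r_1\geq1$. The exponent of $I^{n,r_i}(s_i)$ is $e_i$, where
$$e_1=(\seg{-\gamma,\beta},\seg{-\alpha,\delta}),\quad e_2=(\seg{-\gamma,\alpha},\seg{-\beta,\delta}),\quad e_3=(\seg{-\beta,\alpha},\seg{-\gamma,\delta}).$$

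Let $f_i$ be a section of $I^{n,r_i}(s)$ near $s_i$. We call $(f_1,f_2,f_3)$ {\sl balanced} if the functions
$$\CF_2(z)=z^2E^{(n,r_2)}(s_2+z;f_2),\qquad \CF_i(z)=zE^{(n,r_i)}(s_i+z;f_i)\quad(i=1,3)$$
are holomorphic at $z=0$ and satisfy
\begin{equation}\label{bal}
\CF_1(0)=\CF_2(0)=\CF_3(0),\qquad \CF_2'(0)=\CF_1'(0)+\CF_3'(0).
\end{equation}

\section{Constant terms and poles}\label{S3}

\subsection{A lemma on exponents}
The constant term of $E^{(n,r)}(s;f)$ along the Borel subgroup is $\sum_wM(w,s)f$, where $w$ runs over the Weyl elements that keep the positive roots of $GL_r\times G_{n-r}$ positive. Such a $w$ amounts to a number $t\in\{p,p+1,\dots,q\}$ together with a shuffle of the three strings
$$\seg{p,t},\qquad\seg{-q,-t},\qquad\seg{-j,\delta}.$$
The shuffle is the exponent of $M(w,s)f$.

Fix a complementary triple. For $e\in\BC^n$, the {\sl $e$-part} of $E^{(n,r_i)}(s;f)$ is the sum of the terms with $we_i=e$. Its Laurent coefficients at $s_i$ are the components of generalized exponent $e$ in the constant terms of the $E^{(n,r_i)}_k(f)$. Hence a linear relation among Laurent coefficients holds separately for each $e$-part.

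Let $w_3$ be the element that moves $\seg{-\beta,-\gamma}$ in front of $\seg{-\gamma,\alpha}$ in $e_2$. For a strict triple, let $w_1$ be the element that replaces the end $\seg{\beta,\alpha}$ of $\seg{-\gamma,\alpha}$ by $\seg{-\alpha,-\beta}$. Thus $w_ie_2=e_i$.

\begin{lem}\label{parts}
The $e_i$-parts are as follows, where in the last row the triple is assumed strict.
$$\begin{array}{c|ccc}
&E^{(n,r_1)}(s;f_1)&E^{(n,r_2)}(s;f_2)&E^{(n,r_3)}(s;f_3)\\ \hline
e_2&0&f_2&0\\
e_3&0&M(w_3,s)f_2&f_3\\
e_1&f_1&M(w_1,s)f_2&0
\end{array}$$
\end{lem}
\begin{proof}
In each series the three strings have left ends $-\alpha,-\beta,-\gamma$ in some order. So the entries of a shuffle add up to $t^2+(\delta^2-\alpha^2-\beta^2-\gamma^2)/2$, and the exponent determines $|t|$. For the three series, $t$ lies in $[-\gamma,\beta]$, $[-\gamma,\alpha]$ and $[-\beta,\alpha]$ respectively.

For $e_2$ and $e_3$ we have $|t|=\alpha$. This excludes the first series and forces $t=\alpha$ in the other two. Since $\alpha>\delta$, the entry $\alpha-\frac12$ occurs only at the end of $\seg{p,\alpha}$. In $e_i$ it stands in position $r_i$, so the whole string $\seg{p,\alpha}$ lies in the first $r_i$ positions. The entries in these positions are distinct, so there is at most one shuffle. There is none if $i=2$ and $p=-\beta$, and in the other cases it is the one stated.

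For $e_1$ we have $|t|=\beta$. Since $\beta>\delta$, the entry $\beta-\frac12$ in position $r_1$ is the end of one of the first two strings, and that string lies in the first $r_1$ positions. It must therefore be $\seg{-\gamma,\beta}$. This excludes the third series. In the other two we get $t=\beta$, and the shuffle is unique because the remaining entries are distinct.
\end{proof}

\subsection{Eisenstein series in several variables}\label{S3.2}
For the rest of this section $d=0$. Let $E(\lambda;\Psi)$ be the Eisenstein series of a standard section $\Psi$ of
$$\tau_1\times\dots\times\tau_k\rtimes1_j,\qquad \tau_i=\seg{p_i,q_i}_{\lambda_i}.$$
The {\sl roots} are the linear forms $\lambda_i$ and $\lambda_i\pm\lambda_{i'}$ with $i<i'$. The series and the intertwining operators are meromorphic, with singularities along hyperplanes on which a root is constant. The operators are multiplicative, and $E(\lambda;\Psi)=E(w\lambda;M(w,\lambda)\Psi)$. See the main theorem of \cite{BL}.

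To $\lambda_i$ we attach the rank one Eisenstein series of $\tau_i\rtimes1_j$, and to $\lambda_i\pm\lambda_{i'}$ that of $\tau_i\times\tau_{i'}^{\mp1}$.

\begin{lem}\label{rankone}
Let $\ell$ be a root and $a\in\BZ$. Suppose that $\ell^a$ times the attached rank one series is holomorphic along $\ell=0$ for all holomorphic sections. Then $\ell^aE(\lambda;\Psi)$ is holomorphic at a generic point of $\ell=0$. If $\ell$ is simple, its restriction to $\ell=0$ is the Eisenstein series induced from the corresponding restriction of the rank one series.
\end{lem}
\begin{proof}
If $\ell$ is simple, induction in stages writes $\ell^aE(\lambda;\Psi)$ as a sum of translates of $\ell^a$ times the rank one series. This sum converges locally uniformly near the points of $\ell=0$ that lie deep in the positive chamber. Both claims hold there, and they extend along the hyperplane by meromorphic continuation.

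In general, choose $w$ with $w\ell$ simple and use the functional equation. The operator $M(w,\lambda)$ is a product of rank one operators, each depending on a root other than $\ell$. So it is holomorphic at a generic point of $\ell=0$.
\end{proof}

We use two standard facts about rank one series.
\begin{itemize}
\item[(a)] The series of $\seg{q,q'}_x\times\seg{p,q}$ and of $\seg{j,j'}_x\rtimes1_j$ converge for $\Re(x)>0$ and have a simple pole at the edge $x=0$. The residues are surjections
$$\mu:\seg{q,q'}\times\seg{p,q}\to\seg{p,q'},\qquad \nu:\seg{j,j'}\rtimes1_j\to1_{j'},$$
given by positive multiples of integration over the maximal compact subgroup. The intertwining operators have a simple pole with the same residue. In the first case this residue is $\iota\mu$, where $\iota$ is the inclusion of $\seg{p,q'}$ in $\seg{p,q}\times\seg{q,q'}$.
\item[(b)] The Siegel Eisenstein series on $G_n$ is holomorphic on $\Re(s)=0$. Its poles in $\Re(s)>0$ are simple and lie in $\frac n2-\BZ_{\geq0}$ (\cite{Tan}; see also \cite[\S6]{GQT}).
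\end{itemize}
We keep the letters $\mu,\nu,\iota$ for the induced maps.

\begin{lem}\label{GL}
Let $a\geq b\geq1$. The Eisenstein series on $GL_{a+b}$ induced from the character $\|\det\|^x\otimes\|\det\|^y$ of $GL_a\times GL_b$ is holomorphic wherever $|\Re(x-y)|\leq(a-b)/2$. It vanishes when $x-y=-(a-b)/2$.
\end{lem}
\begin{proof}
Put $\sigma=x-y+(a+b)/2$, so that $b\leq\Re(\sigma)\leq a$. For a Schwartz function $\Phi$ on $M_{b,a+b}(\BA_E)$, the section
$$f_\Phi(g)=\|\det g\|^{x+b/2}\int_{GL_b(\BA_E)}\Phi((0,t)g)\|\det t\|^\sigma dt$$
has Eisenstein series
$$\|\det g\|^{x+b/2}\int_{[GL_b]}\sum_{\mathrm{rank}(\xi)=b}\Phi(t\xi g)\|\det t\|^\sigma dt,$$
where the quotient by $GL_b(E)$ is taken on the right.

Let $\Sigma$ be a large finite set of places of $E$. For $v\in\Sigma$, take $\Phi_v$ with compact support in the matrices of rank $b$, and finite under the maximal compact subgroup on the right. The local section is then entire, and its value at the given point can be prescribed. Choose $v_1,v_2\notin\Sigma$. Let $\Phi_{v_1}$ and $\hat\Phi_{v_2}$ be the characteristic functions of the primitive matrices, that is, the integral matrices whose reduction has rank $b$. Let $\Phi_v$ be unramified elsewhere.

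The characteristic function of the primitive matrices is obtained from that of the integral matrices by Tamagawa's Hecke operator, the convolution inverse of the characteristic function of the integral elements of $GL_b$. Hence $f_\Phi$ is a holomorphic section with prescribed value, multiplied by
$$\prod_{i=0}^{b-1}\zeta_E^\Sigma(\sigma-i)\,(1-q_{v_1}^{\,i-\sigma})(1-q_{v_2}^{\,i+\sigma-a-b}).$$
This factor has no zero in the strip, and it has a pole at $\sigma=b$. On the other hand, no term of rank less than $b$ occurs on either side of the Poisson summation formula for $\Phi$. Splitting the integral at $\|\det t\|=1$ as in \cite{GJ} therefore shows that the Eisenstein series of $f_\Phi$ is entire. Both claims follow.
\end{proof}

\subsection{Poles for split $V$}
\begin{lem}\label{strip}
Let $j=n-r\geq1$.

(i) If $0\leq\Re(s_0)\leq r/2-j$, then $E^{(n,r)}$ has at most a simple pole at $s_0$.

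(ii) If $r=2j$, then $E^{(n,r)}(s;f)$ vanishes at $s=0$ for all holomorphic $f$, and the intertwining operator of $\seg{-j,j}_s\rtimes1_j$ is holomorphic at $s=0$ with value $-1$.
\end{lem}
\begin{proof}
Put $p=s_0-r/2$ and $q=s_0+r/2$, and let $E(x,y;\Psi)$ be the series of $\seg{p,q}_x\times\seg{0,j}_y\rtimes1_0$. Its residue along $y=0$ is $E^{(n,r)}(s_0+x;\nu\Psi)$, and $\nu$ is surjective. We have $|\Re(s_0)\pm j/2|\leq(r-j)/2$, so by Lemmas \ref{rankone} and \ref{GL} there is no pole along $x\pm y=0$. By (a) and (b), $xyE(x,y;\Psi)$ is thus holomorphic at the origin. This gives (i).

If $r=2j$ and $s_0=0$, there is no pole along $x=0$, and there is a zero along $x=y$. So $y(x-y)^{-1}E(x,y;\Psi)$ is holomorphic at the origin. Restricting to $y=0$ gives the vanishing in (ii). As in Lemma \ref{parts}, exactly two terms of the constant term have exponent $(\seg{-j,j},\seg{-j,0})$ at $s=0$, namely $f$ and its image under the intertwining operator. Their sum therefore vanishes at $s=0$.
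\end{proof}

\begin{prop}\label{splitpoles}
Let $d=0$ and $\Re(s_0)>0$. The pole of $E^{(n,r)}$ at $s_0$ has order at most two. If the order is two, then $s_0=s_2$ for a complementary triple with $r_2=r$.
\end{prop}
\begin{proof}
Let $p,q,j$ be as in \eqref{expo} with $s=s_0$. By (b) and Lemma \ref{strip}, we may assume $j\geq1$ and $\Re(p)>-j$. Then the integral $f^{(n,r)}(s_0;\vphi)$ converges. Its values exhaust $I^{n,r}(s_0)$: for $\vphi\in\CS$ argue as in Lemma \ref{GL}, and then use the density of $S$.

The unfolding \eqref{unfold} is unchanged if $E_H$ is formed with any standard section $\Lambda$, except that $\vphi^\natural$ becomes $\int_{K_{H_r}}\Lambda(k)\omega(k)\vphi\,dk$. The functions $k\mapsto f^{(n,r)}(g,s;\omega(k)\vphi)$ are left invariant under the intersection of $K_{H_r}$ with the Siegel parabolic subgroup, and they lie in a finite-dimensional space independent of $g$ and $s$. So we can choose $\Lambda$ such that the resulting section is $f^{(n,r)}(\vphi)$.

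The order of the pole is thus at most the sum of the orders of the poles of $E_H(h,s;\Lambda)$ and $Q(s)^{-1}$. By (b), the first is at most one, and it is zero unless $-p\in\BZ_{\geq0}$. By \eqref{Q}, the second is at most one, and it is zero unless an entry of $\seg{p,q}$ has real part $j+\frac12$. If both are one, then $(\alpha,\beta,\gamma)=(q,j,-p)$ defines the required triple.
\end{proof}

\section{Second term identity for split $V$}\label{S4}

\begin{prop}\label{split}
Let $d=0$ and fix a complementary triple. Every vector of $I^{n,r_2}(s_2)$ equals $f_2(s_2)$ for a balanced triple $(f_1,f_2,f_3)$ with $f_2$ holomorphic.
\end{prop}

In the proof, $M_i$ is the intertwining operator that exchanges the $i$-th and $(i+1)$-th characters of an induced representation, and $M_*$ is the one that inverts the last character.

\subsection{The case $r_3=n$}
Here $\gamma=0$. Let $\Psi$ be a standard section of $\seg{0,\alpha}_x\times\seg{0,\beta}_y\rtimes1_0$. By (a) and Lemmas \ref{rankone} and \ref{GL}, the function
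$$\CF(x,y)=xy(x+y)E(x,y;\Psi)$$
is holomorphic at the origin. So its restrictions
$$\CF_1(z)=\CF(0,z),\qquad\CF_2(z)=\CF(z,0),\qquad\CF_3(z)=\CF(z,-z)$$
satisfy \eqref{bal}. By the functional equation and Lemma \ref{rankone}, they are the functions attached to the sections
$$f_1=z\,\nu M_1\Psi,\qquad f_2=\nu\Psi,\qquad f_3=-z\,\mu M_*\Psi,$$
each evaluated on the corresponding line. Since $\nu$ is surjective, the proposition follows in this case.

\subsection{The case $r_3<n$}
Now $\gamma>0$. Consider
$$\Pi(x,y,u)=\seg{\gamma,\alpha}_x\times\seg{\gamma,\beta}_y\times\seg{-\gamma,\gamma}_u\rtimes1_\gamma,$$
realized on a fixed space of functions on $K$. The rank one series behave at the origin as follows.
\begin{itemize}
\item For $x$, $y$, $x\pm u$ and $y\pm u$ there is a simple pole, by (a).
\item For $x+y$ the series converges, because $\gamma>0$.
\item For $x-y$ it is holomorphic, by Lemma \ref{GL}.
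\item For $u$ it vanishes, by Lemma \ref{strip}(ii).
\end{itemize}
On $\Pi(x,y,u)$ the operator $M_*=M_*(u)$ depends only on $u$. We have $M_*(u)M_*(-u)=1$, and $M_*(0)=-1$ by Lemma \ref{strip}(ii). Given any vector $\Psi$, put
$$\Psi_u=\tfrac12\bigl(\Psi-M_*(-u)\Psi\bigr).$$
Then $\Psi_u$ is holomorphic at $u=0$, $\Psi_0=\Psi$, and $M_*(u)\Psi_u=-\Psi_{-u}$. Define
$$\CF(x,y,u)=\frac{xy(x^2-u^2)(y^2-u^2)}{u}\,E(x,y,u;\Psi_u).$$
By Lemma \ref{rankone}, no polar divisor of $\CF$ passes through the origin, so $\CF$ is holomorphic there. By the functional equation it is even in $u$. Put
$$\CF_1(z)=\CF(0,z,z),\qquad\CF_2(z)=\CF(z,0,z),\qquad\CF_3(z)=\CF(z,-z,z).$$
Since $\partial_u\CF(0)=0$, their derivatives at $0$ are
$$\partial_y\CF(0),\qquad\partial_x\CF(0),\qquad\partial_x\CF(0)-\partial_y\CF(0).$$
Hence \eqref{bal} holds.

To identify $\CF_1,\CF_2,\CF_3$, apply the functional equation with $M_2M_1$, $M_2$ and $M_*M_2$ respectively. These operators involve the roots $\{x-y,x-u\}$, $\{y-u\}$ and $\{y-u,y\}$. None of these is constant on the line in question, so each operator is holomorphic at a generic point of its line. The targets are
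$$\begin{aligned}
&\seg{\gamma,\beta}_y\times\seg{-\gamma,\gamma}_u\times\seg{\gamma,\alpha}_x\rtimes1_\gamma,\\
&\seg{\gamma,\alpha}_x\times\seg{-\gamma,\gamma}_u\times\seg{\gamma,\beta}_y\rtimes1_\gamma,\\
&\seg{\gamma,\alpha}_x\times\seg{-\gamma,\gamma}_u\times\seg{-\beta,-\gamma}_{-y}\rtimes1_\gamma .
\end{aligned}$$
Each line is now cut out by two simple roots of type (a), namely $\{y-u,x\}$, $\{x-u,y\}$ and $\{x-u,u+y\}$. By two applications of Lemma \ref{rankone}, the iterated residues are Eisenstein series of
$$\seg{-\gamma,\beta}_z\rtimes1_\alpha,\qquad\seg{-\gamma,\alpha}_z\rtimes1_\beta,\qquad\seg{-\beta,\alpha}_z\rtimes1_\gamma .$$
These are the representations $I^{n,r_i}(s_i+z)$. The remaining linear factors of $\CF$ restrict to $-2z^3$, $-2z^3$ and $4z^3$. So the $\CF_i$ are the functions attached to
$$f_1=-2z^2\mu\nu M_2M_1\Psi_z,\qquad f_2=-2z\,\mu\nu M_2\Psi_z,\qquad f_3=4z^2\mu\mu M_*M_2\Psi_z,$$
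and this triple is balanced.

It remains to examine $f_2$. On the second line $y-u=-z$, so $M_2=-z^{-1}\iota\mu+O(1)$ by (a). Thus $f_2$ is holomorphic, and $\frac12f_2(s_2)$ is the image of $\Psi$ under
$$\begin{aligned}
\Pi(0,0,0)&\xrightarrow{\ \mu\ }\seg{\gamma,\alpha}\times\seg{-\gamma,\beta}\rtimes1_\gamma\\
&\xrightarrow{\ \mu\iota\ }\seg{-\gamma,\alpha}\times\seg{\gamma,\beta}\rtimes1_\gamma
\xrightarrow{\ \nu\ }\seg{-\gamma,\alpha}\rtimes1_\beta .
\end{aligned}$$
The first and last maps are surjective. The middle one is induced from a map
$$\seg{\gamma,\alpha}\times\seg{-\gamma,\beta}\to\seg{-\gamma,\alpha}\times\seg{\gamma,\beta},$$
which is non-zero on the spherical vector. Over any local field, the product of two such characters is irreducible when one string is contained in the other (\cite[I.9]{MW}; see also \cite{Go}). So the target is irreducible, and the middle map is surjective too. This proves Proposition \ref{split}. \qed

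\section{Second term identity for general $V$}\label{S5}

\subsection{Fourier-Jacobi coefficients}
Assume $d>0$. Let $\tilde W=X\oplus W\oplus X^*$, where $X$ and $X^*$ are dual isotropic spaces of dimension $d$, and put $\tilde G=U(\tilde W)=G_{n+d}$. We write $\tilde I^{r+d}(s)$ and $\tilde E^{r+d}$ for the representations and Eisenstein series of the {\sl split} tower on $\tilde G$. They are induced from the character $\|\det\|^s$ of $\tilde P_{r+d}$.

Let $N$ be the unipotent radical of the stabilizer of $X$. Its center $Z$ is spanned by the transvections $w\mapsto w+t(w,x)x$ with $x\in X$ and $t\in F$, and $N/Z=X\otimes W$. Identify $X$ with $V_0$ as a vector space. The hermitian form of $V_0$ gives a linear form on $Z$. Since $V_0$ is anisotropic, this linear form is non-zero on every non-trivial transvection. The quotient of $N$ by its kernel is the Heisenberg group of $V_0\otimes W$. So the Weil representation on $\CS(V_0^n(\BA))$ extends to the subgroup $N\rtimes(G\times H_0)$ of $\tilde G$. The group $N_r=X\otimes Y_r$ acts by characters of the first $r$ variables, and $N^-=X\otimes Y_n^*$ acts by translations.

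For an automorphic form $\CF$ on $\tilde G$ and $\phi\in S(V_0^n(\BA))$, put
$$\FJ(\CF,\phi)(g)=\int_{[H_0]}\int_{[N]}\CF(uhg)\sum_{v\in V_0^n(F)}\omega(uhg)\phi(v)\,du\,dh .$$
The domain is compact, so $\FJ$ commutes with Laurent expansion.

\begin{lem}\label{FJ}
Let $-d<r\leq n$, and let $f$ be a standard section of $\tilde I^{r+d}(s)$. There is a section $J(f,\phi)$ of $I^{n,r}(s)$, meromorphic on $\BC$, such that
$$\FJ\bigl(\tilde E^{r+d}(s;f),\phi\bigr)=E^{(n,r)}\bigl(s;J(f,\phi)\bigr).$$
In particular the left side vanishes if $r<0$.
\end{lem}
\begin{proof}
Let $\Re(s)\gg0$. The series $\tilde E^{r+d}$ is a sum over the isotropic subspaces $\tilde Y\subset\tilde W$ of dimension $r+d$. Suppose the projection $\tilde Y\to X^*$ is not surjective. Then some non-zero $x\in X$ is orthogonal to $\tilde Y$. The adelic transvections along $x$ fix $\tilde Y$ pointwise, are central in $N$, and act on $\phi$ by a non-trivial character. So the $N(F)$-orbit of $\tilde Y$ contributes zero.

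Each remaining orbit contains exactly one subspace $X^*\oplus Y$, with $Y\subset W$ isotropic of dimension $r$. The stabilizer of $X^*\oplus Y_r$ in $N$ is $N_r$. Choose $\tau\in\tilde G(F)$ carrying $X^*\oplus Y_r$ to the subspace fixed by $\tilde P_{r+d}$. Since $f(\tau\,\cdot)$ is left invariant under $H_0(\BA)$, unfolding gives the formula with
$$J(f,\phi)(g,s)=\int_{N_r(\BA)\bs N(\BA)}f(\tau ug,s)\,\Theta_r(\omega(ug)\phi)\,du .$$

This function is left invariant under the unipotent radical of $P_r$. Under $a\in GL(Y_r)$, the section $f$, the measure and $\Theta_r$ produce the factors
$$\|\det a\|^{s+n+(d-r)/2},\qquad\|\det a\|^{-d},\qquad\chi(\det a)\|\det a\|^{d/2}.$$
Their product is $\chi(\det a)\|\det a\|^{s+n-r/2}$, as required. The $K$-types of $J(f,\phi)$ lie in a finite set independent of $s$. On $G_{n-r}(\BA)$, each right $K$-translate of it is an absolutely convergent integral of theta integrals. As $\pi_{n-r}$ is admissible, projecting the integrand to finitely many $K$-types shows that the integral lies in $\pi_{n-r}$.

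So $J(f,\phi)$ is a combination of finitely many standard sections. Since $E^{(n,r)}(s;\cdot)$ is injective for generic $s$, the coefficients continue meromorphically by Cramer's rule.
\end{proof}

\begin{lem}\label{onto}
Let $0\leq r\leq n$ and $\Re(s_0)>(d-r)/2$. Then the sections $J(f,\phi)$ are holomorphic at $s_0$, and their values span $I^{n,r}(s_0)$.
\end{lem}
\begin{proof}
We pass to constant terms along the Borel subgroup. Then $I^{n,r}(s_0)=\otimes'I_v$, where $I_v$ is induced from the space of functions $g\mapsto\omega(g)\phi(0)$ on $G_{n-r}(F_v)$, and
\begin{equation}\label{J0}
J(f,\phi)(g,s)=\int_{N_r(\BA)\bs N(\BA)}f(\tau ug,s)\,\omega(ug)\phi(0)\,du .
\end{equation}

Write $u=u_1x$ with $u_1\in ZN_n$ and $x\in N^-$. Then $|\omega(ug)\phi(0)|$ is the absolute value of a Schwartz function of $x$. Put $q=\Re(s)+(r+d)/2$. The integral of $|f|$ over $u_1\in N_r\bs ZN_n$ is a standard intertwining integral: it moves the end $\seg{q-d,q}$ of the first string past $\seg{r-n,0}$ and then inverts it. The inverted coroots take values $e-e''$, $e+e'$ and $2e$, with $e,e'\in\seg{q-d,q}$ and $e''\in\seg{r-n,0}$. All of these exceed $1$ when $q>d$. So the integral converges for $\Re(s)>(d-r)/2$, to a function of moderate growth in $x$. Hence \eqref{J0} converges absolutely and is holomorphic in that half-plane.

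Thus \eqref{J0} is an absolutely convergent product of local integrals $J_v$. For unramified data outside a large finite set of places, the product is a non-zero spherical vector. It remains to show that the values of $J_v$ span a space containing $I_v$. This space is $K_v$-stable. So it suffices to show that a $K_v$-finite function $\lambda$ on $K_v$ which is orthogonal to it is orthogonal to $I_v$.

Put $L=K_v\cap P_r(F_v)$ and
$$b(u,k)=\int_L\lambda(lk)\,\omega(luk)\phi(0)\,dl .$$
The orthogonality of $\lambda$ to $J_v(f,\phi)$ reads
$$\int_{K_v}\int_{N_r(F_v)\bs N(F_v)}f(\tau uk,s_0)\,b(u,k)\,du\,dk=0 .$$
By absolute convergence this extends to all smooth $f$. The map $(u,k)\mapsto\tilde P_{r+d}\tau uk$ is a submersion onto an open set. Its fibres are the orbits $(lul^{-1},lk)$ of $L$, and $b$ is constant on them. Taking $f$ with compact support in this open set gives $b=0$. With $u=1$ we obtain
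$$\int_L\lambda(lk)\,\omega(l)\phi(0)\,dl=0\qquad\text{for all $k$ and $\phi$}.$$
For $h\in I_v$, the function $l\mapsto h(lk)$ has the form $\omega(l)\phi(0)$. Hence $\lambda$ is orthogonal to $h$.
\end{proof}

\subsection{The identities}
For a holomorphic section $f_2$, put
$$R_if_2=\Res_{s=s_2}M(w_i,s)f_2,\qquad i=1,3.$$
For $d=0$ these are, by (a), the Radon transforms from isotropic $r_2$-planes to isotropic $r_i$-planes.

\begin{thm}\label{main}
[First and second term identities] Fix a complementary triple, and let $f_2$ be a holomorphic section of $I^{n,r_2}(s)$ near $s_2$. Then $E^{(n,r_2)}(s;f_2)$ has at most a double pole at $s_2$. There are sections $f_1,f_3$, whose Eisenstein series have at most simple poles at $s_1,s_3$, such that
$$E^{(n,r_2)}_{-2}(f_2)=E^{(n,r_1)}_{-1}(f_1)=E^{(n,r_3)}_{-1}(f_3),$$
$$E^{(n,r_2)}_{-1}(f_2)=E^{(n,r_1)}_{0}(f_1)+E^{(n,r_3)}_{0}(f_3).$$
Moreover $f_3$ is holomorphic and $f_3(s_3)=R_3f_2$. If the triple is strict, then $f_1$ is holomorphic and $f_1(s_1)=R_1f_2$. In these cases $R_if_2$ depends only on $f_2(s_2)$.
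\end{thm}
\begin{proof}
We first show that every vector of $I^{n,r_2}(s_2)$ is the value of the holomorphic middle term of a balanced triple. For $d=0$ this is Proposition \ref{split}. For $d>0$, the integers $r_i+d$ add up to $2(n+d)$. So they form a complementary triple for the split tower on $\tilde G$, with the same points $s_i$. If $(\tilde f_1,\tilde f_2,\tilde f_3)$ is balanced on $\tilde G$, then the sections $J(\tilde f_i,\phi)$ form a balanced triple on $G$, by Lemma \ref{FJ}. The condition $r_1+d<n$ is equivalent to $s_2>(d-r_2)/2$. So the claim follows from Proposition \ref{split} and Lemma \ref{onto}.

Balanced triples form a $K$-stable vector space. If $(f_1,f_2,f_3)$ is balanced and $a(z)$ is holomorphic at $0$, then $(a(0)f_1,a(z)f_2,a(z)f_3)$ is balanced. After projection to a finite set of $K$-types, the middle terms found above generate the module of holomorphic sections with those $K$-types. Hence every holomorphic $f_2$ belongs to a balanced triple. This gives the bounds on the poles and both identities.

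Now take $e_3$-parts in \eqref{bal}. By Lemma \ref{parts}, those of $\CF_1,\CF_2,\CF_3$ are
$$0,\qquad z^2M(w_3,s_2+z)f_2,\qquad zf_3(s_3+z).$$
So the last two are holomorphic at $z=0$, vanish there, and have the same derivative. Thus $f_3$ is holomorphic, and $M(w_3,s)f_2$ has at most a simple pole, with residue $f_3(s_3)$. As this holds for every holomorphic $f_2$, the residue depends only on $f_2(s_2)$. For a strict triple, the $e_1$-parts give the same conclusions for $f_1$.
\end{proof}

\subsection{Completeness}
\begin{thm}\label{poles}
[Double poles] Let $1\leq r\leq n$. In the half-plane $\Re(s)>\max(0,\frac{d-r}{2})$, the poles of $E^{(n,r)}$ on holomorphic sections have order at most two. Every double pole is the point $s_2$ of a complementary triple with $r_2=r$. If $d=0$, every such point is a double pole.
\end{thm}
\begin{proof}
The first two statements follow from Proposition \ref{splitpoles}. For $d>0$, apply it on $\tilde G$ and use Lemmas \ref{FJ} and \ref{onto}.

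Let $d=0$ and let $f_2$ be the spherical standard section. By (a), $R_3f_2$ is a non-zero spherical vector. So by Theorem \ref{main} it suffices to show that the spherical series $E^{(n,r_3)}(s_3+z)$ has a pole at $z=0$.

As in Lemma \ref{parts}, exactly two terms of its constant term have exponent $(\seg{-\alpha,\beta},\seg{-\gamma,0})$, with $t=\beta$ and $t=-\beta$. The first is obtained by inverting $\seg{\beta,\alpha}_z$, which is a convergent integral, and moving the result past $\seg{-\beta,\beta}_z$. It has a simple pole by (a). On $K$, the second equals the first times the Gindikin-Karpelevich constant $C(z)$ of $\seg{-\beta,\beta}_z\rtimes1_\gamma$.

This constant is a product of factors $c(a+bz)$ with $a\in\BZ$ and $b\in\{1,2\}$. Here $c(x)=\xi(x)/\xi(x+1)$, and $\xi$ is the completed zeta function of $E$ or of $F$. The collection of factors is stable under $a\mapsto-a$. We have $c(x)c(-x)=1$ and $c(0)=-1$. Also $c$ has a simple pole at $1$, and no zero or pole at larger integers. Hence each factor with $a=0$ and each pair with $a=\pm1$ contributes $-1$ to $C(0)$, and the other pairs contribute $1$. There are $\beta+2\gamma$ factors with $a=0$, and equally many with $a=1$. So $C(0)=1$, and the two poles do not cancel.
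\end{proof}

Any linear combination of Laurent coefficients of $E^{(n,r_i)}$ at $s_i$ can be written as $\Res_{s=s_i}E^{(n,r_i)}(s;h_i)$ for a meromorphic section $h_i$. The next result therefore describes all linear relations among them, up to relations between residues.

\begin{thm}\label{nomore}
[No third term identity] Fix a strict triple, and let $h_1,h_2,h_3$ be meromorphic sections with
$$\sum_{i=1}^3\Res_{s=s_i}E^{(n,r_i)}(s;h_i)=0.$$
Then $h_2$ is holomorphic. For $i=1,3$, the section $h_i$ has at most a simple pole, with residue $-R_ih_2$.
\end{thm}
\begin{proof}
The $e_2$-part of the relation says that $\Res_{s=s_2}h_2(g,s)=0$ for all $g$. Left translation by $GL_{r_2}$ multiplies $h_2(g,s)$ by $y^{s+n-r_2/2}$ with $y>0$ arbitrary. So all polar coefficients of $h_2$ vanish.

Apply Theorem \ref{main} to $f_2=h_2$. The relation becomes
$$\sum_{i=1,3}\Res_{s=s_i}E^{(n,r_i)}\bigl(s;h_i+(s-s_i)^{-1}f_i\bigr)=0.$$
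Its $e_1$- and $e_3$-parts show in the same way that both sections are holomorphic.
\end{proof}

\section{The regularized Siegel-Weil formula}\label{S6}

Fix a strict triple and $\vphi\in S(V_{r_2}^n(\BA))$. Put $k=r_2-r_1$ and write $W^{r_2}=W^{r_1}\oplus W^k$. In the mixed model, Ikeda's map is
$$\Ik(\vphi)(x,v)=\vphi^\natural(x,0,v),\qquad x\in W^{r_1}(\BA).$$
Define the {\sl generalized Siegel-Weil section} $\Phi_\vphi$ to be the standard section of $I^{n,r_3}(s)$ with
$$\Phi_\vphi(g,s_3)=\int_{(Y_{r_3})^{r_2}(\BA)}\Theta_{r_3}\bigl(\omega(g)\vphi^\natural(x,\cdot)\bigr)\,dx .$$
For $r_3=n$ this is the usual section, with value $\omega(g)\vphi(0)$ in the Schr\"odinger model. For $i=1,2$ we have $s_i+n-\rho_{r_i}=r_3>r_i$, so $f^{(n,r_i)}$ is holomorphic at $s_i$.

\begin{lem}\label{Ikeda}
Let $f=f^{(n,r_2)}(\vphi^\natural)$. There is a constant $c>0$, independent of $\vphi$, such that
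$$R_3f=\Phi_\vphi(s_3),\qquad R_1f=c\,f^{(n,r_1)}(s_1;\Ik(\vphi)).$$
\end{lem}
\begin{proof}
We compare constant terms along the Borel subgroup. By $K$-equivariance it suffices to do so at $g=1$. Put $s=s_2+z$.

Let $l=r_3-r_2$ and $\by'=(y_{l+1},\dots,y_{r_3})$. After a linear change of the unipotent variable,
$$M(w_3,s)f(1)=\int_{GL_{r_2}(\BA_E)}\int_{M_{l,r_2}(\BA_E)}\vphi^\natural(\by_lb+\by'a,0)\,\|\det a\|^{r_2+z}\,db\,da .$$
The first formula now follows from \eqref{GJres}.

For the second, put $m=n-r_1$. For $x\in W_m^k(\BA)$ and $v\in V_0^m(\BA)$, define
$$\vphi_z(x,v)=\int_{GL_{r_1}(\BA_E)}\int_{M_{r_1,k}(\BA_E)}\vphi^\natural\bigl(\by_{r_1}a,\ \by_{r_1}ab+x,\ (0,v)\bigr)\|\det a\|^{r_3+z}\,db\,da .$$
For $\Re(z)>r_2-r_3$, this is holomorphic in $z$ with values in a finite-dimensional subspace of $S(V_k^m(\BA))$. It is $K_{H_k}$-invariant, because in the Schr\"odinger model the inner integral is a multiple of restriction from $V_k^n$ to $V_k^m$. The Iwasawa decomposition of $GL_{r_2}$ gives a constant $c_1>0$ with
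$$f(g,s)=c_1f^{(m,k)}(g,t;\vphi_z)\quad\text{for }g\in G_m(\BA),\qquad t=\frac{\alpha+\beta}{2}+z .$$
On this restriction, $M(w_1,s)$ acts as the intertwining operator $M(t)$ from $I^{m,k}(t)$ to $I^{m,k}(-t)$.

The spherical series on $H_k$ satisfies $E_H(h,t)=c_H(t)E_H(h,-t)$, where $c_H(t)$ is the spherical intertwining integral. Since $Q$ is even, $\CE^{(m,k)}$ satisfies the same equation. Comparing constant terms for generic $t$ gives
$$M(t)f^{(m,k)}(t;\vphi_z)=c_H(t)f^{(m,k)}(-t;\vphi_z).$$
As $\beta>\delta$, we have $(\alpha+\beta)/2>\rho_k$. So $c_H(t)$ converges at $z=0$ to a positive number $c_2$. Also $-t+m-\rho_k=-z$, so $f^{(m,k)}(1,-t;\vphi_z)$ is a Godement-Jacquet integral at $\sigma=-z$. By \eqref{GJres},
$$R_1f(1)=c_1c_2\,\vphi_0(0,0).$$

Finally, $\vphi_0(0,0)$ is the standard intertwining integral of the spherical section
$$\Lambda(h)=\int_{GL_{r_1}(\BA_E)}\vphi^\natural\bigl((\by_{r_1}a,0)h,\,0\bigr)\|\det a\|^{r_3}\,da,\qquad h\in GL_{r_2}(\BA_E).$$
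It converges because $r_3>r_2$. So it is a fixed positive multiple of $\Lambda(1)=f^{(n,r_1)}(1,s_1;\Ik(\vphi))$.
\end{proof}

For $i=1,2$, let $B_j^{(n,r_i)}$ be the coefficient of $(s-s_i)^j$ in $\CE^{(n,r_i)}$, and put $A_j(\vphi)=E^{(n,r_3)}_j(\Phi_\vphi)$. Let $\CR$ be the span of the residues $E^{(n,r_1)}_{-1}(h_1)$ and $E^{(n,r_3)}_{-1}(h_3)$, for holomorphic sections $h_1,h_3$.

\begin{thm}\label{SW}
[Siegel-Weil formula] For every strict triple and every $\vphi\in S(V_{r_2}^n(\BA))$,
$$B^{(n,r_2)}_{-2}(\vphi)=c\,B^{(n,r_1)}_{-1}(\Ik(\vphi))=A_{-1}(\vphi),$$
$$B^{(n,r_2)}_{-1}(\vphi)-c\,B^{(n,r_1)}_{0}(\Ik(\vphi))\equiv A_0(\vphi)\mod\CR .$$
\end{thm}
\begin{proof}
Both $s_1$ and $s_3$ lie in the half-planes of Theorem \ref{poles}. A double pole requires $-p<j<q$ in the notation of \eqref{expo}, and this fails at both points. So $E^{(n,r_1)}$ and $E^{(n,r_3)}$ have at most simple poles there. Replacing a holomorphic section by another with the same value therefore keeps the residue, and changes the next coefficient by an element of $\CR$. Now apply Theorem \ref{main} to $f^{(n,r_2)}(\vphi^\natural)$, and use \eqref{unfold} and Lemma \ref{Ikeda}.
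\end{proof}

{\bf Remark.} Let $d=0$, with the fields, compact subgroups and zeta functions of \cite{X}. Evaluating Lemma \ref{Ikeda} on the spherical function $\vphi^0$, by \cite[Lemma 3.4]{X} and the Gindikin-Karpelevich formula, gives
$$c=|D_E|^{\frac{(r_1-r_2)r_3}{2}}\prod_{i=r_1+1}^{r_2}\frac{\xi_E(r_3-i+1)}{\xi_E(i)}\prod_{j=\beta+1}^{\alpha}\frac{\xi_E(j-\beta)}{\xi_F(2j-1,\eta)\,\xi_F(2j)},$$
where $\xi_E(1)$ means the residue. For the triple $(n-r,r,n)$, the number $-c$ is the coefficient in \cite[Theorem 5.4]{X}. For $\vphi^0$ the sections $f_1,f_3$ may be taken spherical, so the term in $\CR$ is a multiple of $A_{-1}(\vphi^0)$, as in \cite{X}.

\section{Appendix: Other unitary groups}

Let $W$ now be a skew-hermitian space of Witt index $n$ with $\dim W>2n$, and let $G=U(W)$. Let $E^{(n,r)}$ be the Eisenstein series induced from the character $\|\det\|^s$ of $P_r$.

\begin{thm}\label{anyW}
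Let $r_1<r_2<r_3\leq n$ and $r_1+r_2+r_3=\dim W$. Then the conclusions of Theorems \ref{main} and \ref{nomore} for strict triples hold on $U(W)$.
\end{thm}
\begin{proof}
Put $d=2n-\dim W<0$ in \eqref{expo} and in Section \ref{S2.5}. Use a minimal parabolic subgroup in place of the Borel subgroup, and let $1_j$ be the trivial representation of the unitary group in $2j$ variables in the Witt tower of $W$. The formulas for the exponents remain valid, and $\gamma>0$. The proofs of Proposition \ref{split} and of Theorems \ref{main} and \ref{nomore} for the split tower used that $W$ is split at one point only. This was the vanishing of the Eisenstein series of $\seg{-\gamma,\gamma}_s\rtimes1_\gamma$ at $s=0$, in Lemma \ref{strip}(ii). We prove it differently.

So let $r=2\gamma$ and $\dim W=3r$. Consider the Weil representation of $U(W)\times U(r,r)$ on $S(W^r(\BA))$, with $U(W)$ acting linearly. Given $\vphi$, choose a split finite place $v$ at which all data are unramified. A partial Fourier transform identifies the local representation with the linear one on $\CS(M_{3r,2r}(F_v))$, up to characters. Let $T$ be Tamagawa's Hecke operator for $GL_{2r}(F_v)$, which turns $\vphi_v$ into the characteristic function of the primitive matrices.

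All translates of this function are supported on matrices of rank $2r$. Hence $\omega(g,h)\omega(T)\vphi$ vanishes at the points of $W^r(F)$ of rank less than $r$. This is the property that gives rapid decrease on $[U(r,r)]$ and the unfolding in the proof of Proposition \ref{splitpoles}, now with $E_H$ twisted by the splitting character.

The eigenvalue $Q(s)$ is a product of factors $1-\epsilon\,q_v^{-\gamma-1/2\pm e}$, with $|\epsilon|=1$ and $e\in\seg{-\gamma,\gamma}_s$. So $Q(0)\neq0$. Since $E_H$ is holomorphic on the unitary axis, the Eisenstein series of the section
$$\int_{GL_r(\BA_E)}\vphi(g^{-1}\by_ra)\|\det a\|^{s+r}da=\prod_{i=0}^{r-1}\zeta_E^\Sigma(s+r-i)\cdot f(g,s)$$
is holomorphic at $s=0$. Here $\Sigma$ is a large finite set of places. The local integrals converge at $s=0$, so $f$ is holomorphic there, and its value is arbitrary as in Proposition \ref{splitpoles}. The product of zeta functions has a pole at $s=0$. Hence the Eisenstein series of $f$ vanishes at $s=0$.
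\end{proof}

\end{document}
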